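\documentclass[a4paper]{llncs}

\usepackage{amsmath,amssymb,booktabs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\autp}{\mathcal{P}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\mach}{\mathcal{M}}
\newcommand{\dg}[1]{\Gamma_{\!f}(#1)}
\newcommand{\SigmaI}{\Sigma_I}
\newcommand{\SigmaO}{\Sigma_O}
\newcommand{\wB}{\ensuremath{\omega B}}
\newcommand{\wS}{\ensuremath{\omega S}}
\newcommand{\wBS}{\ensuremath{\omega BS}}
\newcommand{\twoexp}{\textsc{2ExpTime}}
\newcommand{\prompt}{\textsc{Prompt}-LTL}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\rem}{\mathsf{rem}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\move}{\mathsf{move}}

\title{Bounds and Delay: The Decidability Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

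\begin{abstract}
In a delay game, one player may postpone her moves in order to see more of her opponent's. These games are known to be solvable for $\omega$-regular winning conditions and for some particular quantitative ones, such as \prompt. We settle their decidability for the three general classes of boundedness conditions of Boja\'nczyk and Colcombet: the \wB-, \wS-, and \wBS-regular languages.

Delay games with \wB-regular conditions are decidable, and constant lookahead and finite memory suffice to win them. For non-deterministic automata with a fixed number of counters the problem is \twoexp-complete, as it is without counters. Delay games with \wS-regular conditions are decidable too, although they may require unbounded lookahead.

For \wBS-regular conditions we prove undecidability, even without delay. So the B\"uchi--Landweber theorem does not extend to this class. Finally, delay games are undecidable already for deterministic min-automata, that is, for weak MSO with the recurrence quantifier.
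\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Church's synthesis problem asks whether a system can answer every stream of inputs by a stream of outputs such that a given specification holds. It is a game between an input player, Player~$I$, and an output player, Player~$O$. B\"uchi and Landweber solved it for $\omega$-regular specifications~\cite{BL69}. In a \emph{delay game}, Player~$O$ may also wait for further inputs before she commits to an output. She wins with some amount of delay exactly if the specification is uniformized by a continuous function~\cite{HKT12}. For $\omega$-regular specifications this is decidable, and a constant lookahead is as good as any~\cite{HL72,HKT12,KZ16a}.

An $\omega$-regular specification cannot say that a waiting time or the use of a resource stays bounded. Boja\'nczyk and Colcombet developed a general theory of such properties, based on non-deterministic automata with counters~\cite{BC17}. An \wB-automaton requires its counters to be bounded, an \wS-automaton requires their values to tend to infinity, and an \wBS-automaton has counters of both kinds. All three models have equivalent regular expressions and a decidable emptiness problem. They cannot be determinized, however, and algorithms for games usually start with determinization.

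Quantitative delay games have so far been studied one formalism at a time. For weak MSO with the unbounding quantifier (WMSO$+$U), Zimmermann showed how to decide the winner with respect to bounded lookahead, and that bounded lookahead is not always enough~\cite{Zim16,Zim15}. Klein and Zimmermann then looked for quantitative conditions that keep both decidability and the sufficiency of bounded lookahead. They found a first such class in \prompt~\cite{KZ16b}, and parity and Streett conditions with costs followed~\cite{Zim17}. This raises the question of how far the two properties extend.

\medskip
\noindent\textbf{Our Contribution.}
We answer this question for all three classes of Boja\'nczyk and Colcombet.

First, both properties hold for every \wB-regular condition (Theorem~\ref{thm_B}). This is true whether the bound may depend on the play or has to be uniform, as it is in \prompt. For a fixed number of counters, solving these games is \twoexp-complete and doubly-exponential lookahead is sufficient and necessary. The upper bounds on time and lookahead for \prompt{} are a special case. The main tool is a nested version of the alternating-color technique, which removes counters from arbitrary non-deterministic \wB-automata.

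Second, delay games with \wS-regular conditions are decidable with respect to arbitrary lookahead (Theorem~\ref{thm_S}). Here Player~$O$ may need a lookahead that grows forever, but its rate of growth is irrelevant.

Third, games with \wBS-regular conditions are undecidable, whatever the lookahead (Theorem~\ref{thm_BS}). In particular, Church's problem is undecidable for this class.

Fourth, in the presence of delay, undecidability does not depend on non-determinism. It holds for min-automata~\cite{BT09}, the deterministic model that captures weak MSO with the recurrence quantifier (WMSO$+$R), the dual of WMSO$+$U (Theorem~\ref{thm_min}). The proof also shows that our two decidability results do not extend to Boolean combinations of \wB-regular conditions.

\medskip
\noindent\textbf{Related Work.}
Without delay, games with WMSO$+$U conditions were solved by Boja\'nczyk~\cite{Boj14}. Chatterjee and Fijalkow solved pushdown games with boundedness conditions~\cite{CF13}, and announced decidability for pushdown games with \wB-regular conditions~\cite{CFtalk}. We need the case of finite arenas with an explicit running time and prove it on the way (Corollary~\ref{cor_arena}), but we do not claim its decidability as new.

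Several ideas in our proofs come from earlier work. Letting a player promise that something is finite, and then deducing a bound from a finite-state strategy, underlies the alternating-color technique~\cite{KPV09} and Boja\'nczyk's proof~\cite{Boj15} of Kirsten's limitedness theorem~\cite{Kir05}. Lemma~\ref{lem_parity} plays the role that history-determinism has for regular cost functions~\cite{Col09,CF16}, and our nested partitions resemble factorization forests~\cite{Sim90}. Games on blocks in which Player~$I$ is two moves ahead go back to~\cite{HKT12,KZ16a}. Equivalences of growing precision are used in~\cite{Zim15}, and the pumping of Player~$I$'s moves in~\cite{Zim17}. Our undecidability proofs compare numbers only asymptotically, as does the one for MSO$+$U~\cite{BPT16}. They also use Mayr's simulation of a counter machine within a budget~\cite{May03} and the encoding of positions by data values known from register automata~\cite{NSV04}.

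%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

The positions of a word are numbered from $0$. A pair $(u,v)$ of words of equal length is identified with a word over the product alphabet. A map $\alpha\colon\Sigma^\omega\to\Lambda^\omega$ is \emph{causal} if the letter $\alpha(w)(i)$ depends only on $w(0)\cdots w(i)$. A set of infinite words is \emph{finite-state} if it consists of the labels of all infinite paths that start in a fixed vertex of a finite edge-labeled graph. Projections of finite-state sets are finite-state. We refer to~\cite{GTW02} for B\"uchi, Streett, and parity automata.

\subsection{Games and Delay Games}

A \emph{finite arena} is a finite directed graph without dead ends, with an initial vertex, whose vertices are divided between two players. Each edge is labeled by a letter or by the empty word, and every cycle contains a letter. The \emph{outcome} of a play is its label. Suppose the arena has size $N$ and the winning outcomes are given by a deterministic parity automaton with $N'$ states and $p$ priorities. Then one of the players has a finite-state winning strategy, which can be computed in time $(NN')^{O(p)}$~\cite{BL69,GTW02}. The outcomes of such a strategy form a finite-state set.

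A \emph{delay function} is a map $f\colon\nats\to\nats\setminus\{0\}$. Let $\Sigma=\SigmaI\times\SigmaO$ and $L\subseteq\Sigma^\omega$. In round $i=0,1,\ldots$ of the game $\dg{L}$, Player~$I$ (he) appends $f(i)$ letters of $\SigmaI$ to the input word, and then Player~$O$ (she) appends one letter of $\SigmaO$ to the output word. She wins the play if the resulting pair of infinite words, the outcome, is in $L$. A player \emph{wins} the game if that player has a winning strategy. Church's problem is the case where $f(i)=1$ for all $i$.

The \emph{lookahead} in round $i$ is $\lambda_f(i)=f(0)+\cdots+f(i)-i$. It is the number of input letters at positions $\ge i$ that Player~$O$ knows in this round, and it never decreases. We call $f$ \emph{constant} if $\lambda_f$ is constant, and \emph{unbounded} if $\lambda_f$ is unbounded. For constant $f$, the game $\dg{L}$ is played on a finite arena whose vertices store the unanswered input letters.

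\begin{proposition}[\cite{KZ16a,KZ16b}]\label{prop_regular}
Consider the problem of whether Player~$O$ wins $\dg{L}$ for some $f$.
\begin{enumerate}
\item If $L$ is given by a deterministic parity automaton, the problem is in \textsc{ExpTime}. If the answer is yes, she wins for a constant $f$ with $f(0)$ exponential in the size of the automaton.
\item If $L$ is given by a non-deterministic parity automaton, or by a universal one, the problem is \twoexp-hard and doubly-exponential lookahead may be necessary.
\end{enumerate}
\end{proposition}

\subsection{Automata with Counters}

An \emph{\wBS-automaton} is a non-deterministic finite automaton with finitely many counters, each of type $B$ or $S$ and initially zero. A transition increments, resets, or ignores each counter. An infinite run from the initial state is accepting if every counter is reset infinitely often and the sequence of its values just before the resets is bounded (for type $B$) or tends to infinity (for type $S$). An \emph{\wB-automaton} has only counters of type $B$, and an \emph{\wS-automaton} only counters of type $S$. The recognized languages are called \wBS-, \wB-, and \wS-regular. A B\"uchi condition is a $B$-counter that is never incremented.

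\begin{proposition}[\cite{BC17}]\label{prop_compl}
The complement of an \wS-regular language is effectively \wB-regular, and vice versa.
\end{proposition}

For an \wB-automaton $\aut$, let $L(\aut,k)$ be the set of words that have an accepting run on which no counter exceeds $k$. Thus $L(\aut)=\bigcup_k L(\aut,k)$.

We use a variant of the hierarchical automata of~\cite{BC17,Kir05}. A \emph{priority automaton} is a non-deterministic finite automaton whose transitions carry priorities from $\{0,\ldots,h\}$, where $h\ge2$ is even. The \emph{cost} of a sequence of priorities, or of a run, is the least $k\in\nats\cup\{\infty\}$ such that, for each odd $d$, every infix without priorities greater than $d$ contains $d$ at most $k$ times. A run from the initial state is accepting if it has finite cost and contains $h$ infinitely often. Here, $L(\aut,k)$ is the set of words with an accepting run of cost at most $k$.

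\begin{lemma}\label{lem_prio}
For every \wB-automaton $\aut$ with $n$ states and $m\ge1$ counters one can construct a priority automaton $\aut'$ with $n\cdot m!$ states and $h=2m$ such that $L(\aut,k)\subseteq L(\aut',k)\subseteq L(\aut,m(k+1)^m)$ for all $k$.
\end{lemma}

\begin{proof}
The automaton $\aut'$ simulates $\aut$ and maintains a list of the counters, indexed by $1,\ldots,m$. Let $a$ and $b$ be the largest indices of a counter that the current transition resets and increments, respectively (zero if there is none). The transition gets priority $\max\{2a,2b-1\}$, and the counters it resets move to the front. The index of any other counter grows if a counter behind it is reset, and is unchanged otherwise. Hence $2m$ occurs infinitely often exactly if every counter is reset infinitely often.

During an infix with priorities at most $2i-1$, the counter with index $i$ stays in place, is not reset, and is incremented at each occurrence of $2i-1$. This proves the first inclusion.

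For the second one, consider a run of cost at most $k$ and an infix in which some counter is not reset. The index of this counter changes fewer than $m$ times. While it stays equal to $i$, every increment of the counter has priority at least $2i-1$, and all priorities of at least $2i-1$ are odd. These priorities form a sequence of cost at most $k$ over at most $m$ odd numbers, whose length is therefore less than $(k+1)^m$. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Delay Games with \boldmath\wB-regular Winning Conditions}

We begin with the games in which Player~$O$ has to keep the counters bounded.

\begin{theorem}\label{thm_B}
The following problems are decidable for a given \wB-automaton~$\aut$.
\begin{enumerate}
\item Does Player~$O$ win $\dg{L(\aut)}$ for some $f$?
\item Does Player~$O$ win $\dg{L(\aut,k)}$ for some $f$ and some $k$?
\end{enumerate}
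In both cases, if the answer is yes, one can compute a constant $f$ and a finite-state strategy with which she wins. For every fixed positive number of counters, both problems are \twoexp-complete, and doubly-exponential lookahead is sufficient and in general necessary.
\end{theorem}

The theorem follows from the next lemma. It replaces the counters by an $\omega$-regular condition on an annotation that can be produced on the fly.

\begin{lemma}\label{lem_parity}
From a priority automaton $\aut$ over $\Sigma$ with $n$ states one can compute an alphabet $\Lambda$ and a deterministic parity automaton $\autp$ over $\Sigma\times\Lambda$ such that:
\begin{enumerate}
\item[(a)] There is a causal map $\alpha$ with $(w,\alpha(w))\in L(\autp)$ for all $w\in L(\aut)$.
\item[(b)] Every finite-state subset of $L(\autp)$ projects into $L(\aut)$.
\end{enumerate}
Alternatively, one can achieve the following uniform variant:
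\begin{enumerate}
\item[(a$'$)] For every $k$ there is a causal map $\alpha$ with $(w,\alpha(w))\in L(\autp)$ for all $w\in L(\aut,k)$.
\item[(b$'$)] Every finite-state subset of $L(\autp)$ projects into $L(\aut,k)$ for some $k$.
\end{enumerate}
For fixed $h$, the alphabet $\Lambda$ has $2^{\poly(n)}$ letters, and $\autp$ has $2^{\poly(n)}$ states and $\poly(n)$ priorities and is computable in exponential time.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm_B}]
By Lemma~\ref{lem_prio}, we may assume that $\aut$ is a priority automaton. Take $\autp$ satisfying (a) and (b), and consider $\dg{L(\autp)}$ with output alphabet $\SigmaO\times\Lambda$. If Player~$O$ wins $\dg{L(\aut)}$, then she wins $\dg{L(\autp)}$: since $\alpha$ is causal, she can apply it to the outcome while she plays.

Conversely, suppose that she wins $\dg{L(\autp)}$ for some $f$. By Proposition~\ref{prop_regular}, she does so for a constant $f$ with $f(0)$ exponential in the size of $\autp$. This game has a finite arena, so we can compute a finite-state winning strategy. Its outcomes form a finite-state subset of $L(\autp)$. By (b), omitting the letters from $\Lambda$ yields a winning strategy in $\dg{L(\aut)}$.

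The second problem is treated in the same way, with (a$'$) and (b$'$). The upper bounds now follow from Proposition~\ref{prop_regular}.1. The lower bounds follow from Proposition~\ref{prop_regular}.2, because a non-deterministic parity automaton has an equivalent B\"uchi automaton of polynomial size. \qed
\end{proof}

\begin{remark}
For a \prompt{} formula $\varphi$, let $L(\varphi,k)$ be the set of its models with bound $k$. An \wB-automaton $\aut$ of exponential size with two counters can guess an alternating coloring, check the LTL relativization of $\varphi$, and measure the monochromatic blocks. By the alternating-color lemma~\cite{KPV09}, $L(\varphi,k)\subseteq L(\aut,k)\subseteq L(\varphi,2k+2)$. So Theorem~\ref{thm_B} implies the triply-exponential upper bounds on time and lookahead from~\cite{KZ16b}.
\end{remark}

It remains to prove Lemma~\ref{lem_parity}. We eliminate the odd priorities one at a time, starting with the smallest.

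\subsection{Nested Colorings}

Fix a priority automaton $\aut$ with state set $Q$ of size $n$, and an odd $d<h$ such that $\aut$ uses no odd priority below $d$. A run is \emph{low} if its priorities are at most $d$, and \emph{free} if they are smaller than $d$. The \emph{weight} of a low run is the number of occurrences of $d$. Given $w\in\Sigma^\omega$, a run \emph{on} the interval $\{s,\ldots,t\}$ starts in an arbitrary state and reads $w(s)\cdots w(t)$. It is in some state at each of the \emph{times} $s,\ldots,t+1$. Two runs \emph{meet} if they are in the same state at the same time, and are \emph{disjoint} otherwise.

The alternating-color technique cuts a word into finite blocks and regards a quantity as small if it is confined to a few blocks. This does not work directly here, since the occurrences of $d$ in a run of small weight may be arbitrarily far apart. We therefore use blocks on several levels, each level with its own unit of length. An \emph{annotation} of $w$ consists of the following partitions of $\nats$ into intervals, the last of which may be infinite.
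\begin{itemize}
\item For $0\le j\le n+1$, a partition into \emph{$j$-cells}. The $0$-cells are the singletons, every $(j+1)$-cell is a union of $j$-cells, and $\nats$ is the only $(n+1)$-cell.
\item For $0\le j\le n$, a partition into \emph{$j$-blocks}. Every $j$-block is a union of \emph{finitely many} $j$-cells.
\end{itemize}

With every finite $j$-cell $C$ we associate two relations $F_C,R_C\subseteq Q\times Q$; cells of different levels are treated as different objects. The relation $F_C$ contains the pairs that are connected by a free run on $C$. The relation $R_C$ is defined by induction on $j$. For $j=0$, it contains the pairs connected by a low run on $C$. A \emph{$j$-chain} from $q_0$ to $q_m$ over consecutive finite $j$-cells $C_1,\ldots,C_m$ is a sequence of states $q_0,\ldots,q_m$ such that
\begin{itemize}
\item $(q_{i-1},q_i)\in F_{C_i}\cup R_{C_i}$ for all $i$, and
\item the cells $C_i$ with $(q_{i-1},q_i)\notin F_{C_i}$ lie in at most $2n+3$ different $j$-blocks. We say that these blocks are \emph{charged}.
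\end{itemize}
For a finite $(j+1)$-cell $C$, we put $(p,q)\in R_C$ if there is a $j$-chain from $p$ to $q$ over the $j$-cells that make up $C$.

A \emph{certificate} from $p$ to $q$ on a finite interval $J$ is a sequence of at most $2n+2$ chains, of arbitrary levels, whose cells partition $J$ from left to right. The first chain starts in $p$, every further one starts in the state where its predecessor ends, and the last one ends in $q$. The empty interval has a certificate from $p$ to $q$ if $p=q$.

We encode an annotation as a word over an alphabet $\Lambda$ of size $2^{O(n^3)}$. The letter at position $t$ says on which levels a cell or a block begins or ends at $t$, and it lists $F_C$ and $R_C$ for the cells $C$ that end at $t$. A word over $\Sigma\times\Lambda$ is \emph{valid} if its second component encodes an annotation of its first.

\begin{remark}\label{rem_valid}
The valid words are recognized by a deterministic Streett automaton with $2^{O(n^4)}$ states and $O(n)$ pairs. For every $j$, it stores the pairs of states connected by a free run since the beginning of the current $j$-cell. It also stores a set of tuples, one for each $j$-chain over the completed $j$-cells of the current $(j+1)$-cell: the first state, the last state, the number of charged blocks, and whether the current block is charged. This suffices to verify the listed relations. The Streett pairs say that there are infinitely many $j$-blocks if there are infinitely many $j$-cells.

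On valid words, certificates can be guessed and checked by a non-deterministic automaton with $O(n^4)$ states. It stores the number of chains so far and, for the current chain, its level, its latest state, and the number of charged blocks. Two more bits say whether the current block is charged and whether a cell of the chain has just ended.
\end{remark}

We first show that certificates are sound on finite-state sets.

\begin{lemma}\label{lem_sound}
For every finite-state set $P$ of valid words there is a $K$ with the following property. If a word in $P$ has a certificate from $p$ to $q$ on $J$, then it has a low run from $p$ to $q$ on $J$ of weight at most $K$.
\end{lemma}

\begin{proof}
Let $P$ be given by a graph with $M$ vertices. Suppose that a $j$-block of a word in $P$ contains $M+2$ finite $j$-cells. The first $M+1$ of them end before the block does, and after two of these the path that generates the word is in the same vertex. This gives a cycle on which a $j$-cell ends, but no $j$-block does. Repeating the cycle forever yields a word in $P$ that is not valid, a contradiction.

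Hence every $j$-chain has at most $b=(2n+3)(M+1)$ steps outside the relations $F_C$. By induction on $j$, the pairs in $R_C$ for a $j$-cell $C$ are connected by low runs of weight at most $b^j$, and the ends of a $j$-chain by a low run of weight at most $b^{j+1}$. We take $K=(2n+2)b^{n+1}$. \qed
\end{proof}

The converse is the heart of the construction. Let $\kappa\colon\nats\to\nats$ be non-decreasing. A low run on a non-empty finite interval $J$ is \emph{cheap} if its weight is at most $\kappa(\min J)$. The restriction of a cheap run to a subinterval is cheap.

\begin{lemma}\label{lem_complete}
For every non-decreasing $\kappa$ there is a causal map $\alpha$ such that, for every $w$, the word $(w,\alpha(w))$ is valid and has a certificate from $p$ to $q$ on $J$ whenever there is a cheap run from $p$ to $q$ on $J$.
\end{lemma}

\begin{proof}
We define the cells level by level and from left to right. A $(j+1)$-cell that begins at $s$ ends at the first position $t\ge s$ such that a $j$-cell ends at $t$ and there are no $n-j$ pairwise disjoint free runs on $\{s,\ldots,t\}$. If there is no such $t$, which is always the case for $j=n$, the cell is infinite. A $j$-block that begins at $s$ consists of $\kappa(s)+2$ many $j$-cells, or of all remaining ones if there are fewer. This is an annotation, and its encoding $\alpha(w)$ depends causally on $w$. Moreover:
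\begin{equation}\label{eq_flow}
\text{On a finite $j$-cell, there are at most $n-j$ pairwise disjoint free runs.}
\end{equation}
This is trivial for $j=0$ and holds by construction for $j>0$.

We prove the following claim by induction on $j\le n$.
\begin{quote}
Let $C_1,\ldots,C_m$ be consecutive finite $j$-cells within one $(j+1)$-cell, and let $\rho$ be a cheap run from $p$ to $q$ on their union. Then there is a $j$-chain from $p$ to $q$ over $C_1,\ldots,C_m$.
\end{quote}
The ends of a cheap run on a single finite $j$-cell $C$ form a pair in $R_C$. This holds by definition for $j=0$ and by the induction hypothesis for $j>0$. In particular, the claim is true for $m=1$.

Let $m\ge2$, $s=\min C_1$, and $J'=C_1\cup\cdots\cup C_{m-1}$. The surrounding $(j+1)$-cell did not end with $C_{m-1}$. So there are $n-j$ pairwise disjoint free runs on $J'$, which we call \emph{spines}. We modify $\rho$ by considering the spines one after the other. If the current run meets the spine under consideration, we let it follow this spine from the first meeting to the last. As the spines are disjoint, a stretch along an earlier spine is either removed entirely or left untouched, and no new meetings with other spines arise.

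The result is a run $\rho'$ from $p$ to $q$ whose weight is at most that of $\rho$, and which meets each spine in a possibly empty interval of times. Hence, on $J'$, it consists of stretches along spines and at most $n+1$ \emph{excursions}. An excursion meets no spine, except possibly at its first and last time. All occurrences of $d$ on $J'$ belong to excursions.

Suppose that an excursion reads positions of the cells $C_a,\ldots,C_b$. On each $C_i$ with $a<i<b$, it is disjoint from all $n-j$ spines. By~\eqref{eq_flow}, it is not free on this cell. Since its weight is at most $\kappa(s)$, it reads positions of at most $\kappa(s)+2$ cells. Every $j$-block that begins after $s$ and is not the last one has at least that many cells. So the excursion reads positions of at most two $j$-blocks.

Counting one more block for $C_m$, the cells on which $\rho'$ is not free lie in at most $2(n+1)+1$ blocks. On every cell, $\rho'$ is cheap. Therefore its states at the borders of the cells form a $j$-chain. This proves the claim.

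Finally, let $J$ be any non-empty finite interval. Call a $j$-cell \emph{maximal} if it is contained in $J$ but the surrounding $(j+1)$-cell is not. The maximal cells partition $J$. A $(j+1)$-cell that surrounds a maximal $j$-cell contains $\min J$ or $\max J$. So, for each $j\le n$, the maximal $j$-cells form at most two groups of consecutive cells, each within one $(j+1)$-cell. Applying the claim to the restrictions of a cheap run to these at most $2n+2$ groups yields a certificate. \qed
\end{proof}

\subsection{Eliminating the Counters}

\begin{proof}[of Lemma~\ref{lem_parity}]
Let $\aut$, $d$, and $\Lambda$ be as in the previous subsection. An accepting run of $\aut$ consists of finite, possibly empty, low segments separated by transitions with priorities greater than $d$. It has cost at most $k$ exactly if all these segments have weight at most $k$ and the sequence of the separating priorities has cost at most $k$.

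We define a priority automaton $\aut'$ over $\Sigma\times\Lambda$, first for the uniform variant. Starting in the initial state of $\aut$, it alternates between two activities. It guesses and checks a certificate from the current state to a new one, using priority $0$. Then it simulates one transition of $\aut$ with a priority greater than $d$, and keeps this priority. By Remark~\ref{rem_valid}, $\aut'$ has $O(n^4)$ states. It uses no odd priority below $d+2$.

Let $\alpha$ be the map from Lemma~\ref{lem_complete} for the constant function $\kappa=k$. If $w\in L(\aut,k)$, then replacing low segments by certificates shows $(w,\alpha(w))\in L(\aut',k)$. Conversely, let $P\subseteq L(\aut',k)$ be a finite-state set of valid words. Replacing certificates by the runs from Lemma~\ref{lem_sound} shows that $P$ projects into $L(\aut,\max\{k,K\})$.

For the non-uniform variant, $\aut'$ first simulates $\aut$ with all priorities changed to $0$. At a position of its choice, it switches to the behavior above, continuing from the state it has reached. Now take $\alpha$ for $\kappa(s)=s$. If $w$ has an accepting run of cost $k$, then its low infixes from position $k$ on are cheap, so $(w,\alpha(w))\in L(\aut')$. Conversely, a finite-state set $P\subseteq L(\aut')$ of valid words projects into $L(\aut)$ by Lemma~\ref{lem_sound}, because a finite prefix has no influence on whether the cost is finite.

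We apply this step for $d=1,3,\ldots,h-1$, each time to the result of the previous step. The last automaton has no odd priorities, so it is a B\"uchi automaton. Let $\autp$ accept the words that this automaton accepts and in which all $h/2$ annotations are valid. Properties (a) and (a$'$) follow by composing the causal maps. Properties (b) and (b$'$) follow by projecting away one annotation after the other.

For fixed $h$, all intermediate automata have $\poly(n)$ states. We determinize the B\"uchi automaton into a parity automaton~\cite{Pit07} and take the product with the automata from Remark~\ref{rem_valid}. This is a deterministic Streett automaton with $2^{\poly(n)}$ states and $\poly(n)$ pairs. Index appearance records~\cite{GTW02} turn it into a parity automaton of the required size. \qed
\end{proof}

The following consequence for delay-free games is used in the next section.

\begin{corollary}\label{cor_arena}
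Consider a game on a finite arena of size $N$ in which one player wins exactly the outcomes in $L(\aut)$, where $\aut$ is a priority automaton with $n$ states. The game is determined and its winner is computable. For fixed $h$, this takes time $(2N)^{\poly(n)}$ after the construction of $\autp$.
\end{corollary}

\begin{proof}
Let this player pick a letter from $\Lambda$ after each letter of the outcome, and change the winning condition to $L(\autp)$. If he wins the new game, then he has a finite-state winning strategy, which wins the original game by (b). Otherwise, his opponent wins the new game. She then wins the original game by pretending that he annotates according to $\alpha$, since $(w,\alpha(w))\notin L(\autp)$ implies $w\notin L(\aut)$ by (a). \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Delay Games with \boldmath\wS-regular Winning Conditions}

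If $L$ is \wS-regular, then it is Player~$I$ who has an \wB-regular objective. The previous reduction does not apply, as he would have to annotate a position before he knows the output there.

In fact, constant lookahead is no longer enough, as a variant of an example from~\cite{Zim15} shows. Let $\SigmaI=\{0,1\}$ and $\SigmaO=\{0,1,*\}$. Player~$O$ has to output infinitely many bits, at distances that tend to infinity, and each bit has to equal the input letter at the position of her next bit. If $f$ is unbounded and $f(0)\ge2$, she wins by always aiming at the last position she can see. If the lookahead is bounded, Player~$I$ wins by always playing the opposite of her latest bit.

\begin{theorem}\label{thm_S}
Given an \wS-regular language $L$, it is decidable whether Player~$O$ wins $\dg{L}$ for some $f$. One can compute a number $\ell$ such that, if she does, she wins for every unbounded $f$ with $f(0)\ge\ell$.

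If $L$ is given by an \wB-automaton for its complement with a fixed positive number of counters, then the problem is \twoexp-complete and $\ell$ is doubly-exponential.
\end{theorem}

By Proposition~\ref{prop_compl} and Lemma~\ref{lem_prio}, we can fix a priority automaton $\aut$ for the complement of $L$. We construct a delay-free game in which Player~$I$ proposes input blocks with a loop and Player~$O$ decides how often the loop is taken.

For $w\in\Sigma^+$ and $c\in\nats\cup\{\infty\}$, the \emph{$c$-profile} of $w$ is the set of triples $(p,d,q)$ such that $\aut$ has a run on $w$ from $p$ to $q$ with maximal priority $d$ and cost at most $c$. We write $w\equiv_k w'$ if $w$ and $w'$ have the same $c$-profile for all $c<k$ and for $c=\infty$.

\begin{lemma}\label{lem_replace}
Let $w_i,w_i'\in\Sigma^+$ with $w_0w_1\cdots\in L(\aut)$. Then $w_0'w_1'\cdots\in L(\aut)$ in each of the following cases.
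\begin{enumerate}
\item $w_i\equiv_{k_i}w_i'$ for all $i$, where $k_i$ tends to infinity.
\item $w_i\equiv_0w_i'$ for all $i$, and the words $w_i'$ have bounded length.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an accepting run of cost $c$ and let $d_i$ be the maximal priority of its piece on $w_i$. Every piece has cost at most $c$, and so has the sequence $d_0d_1\cdots$. In both cases, we can replace the pieces by runs on the $w_i'$ with the same ends and the same maximal priorities, whose costs are bounded by some $c'\ge c$. In the first case, we use the $c$-profile if $k_i>c$, and the $\infty$-profile for the finitely many other $i$. In the second case, we use the $\infty$-profile, and the lengths bound the costs.

The new run contains $h$ infinitely often. Let $d$ be odd and consider an infix without greater priorities. At most $c$ of the pieces that lie completely inside it contain $d$, and it overlaps at most two other pieces. So the new run has cost at most $(c+2)c'$. \qed
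\end{proof}

For $u,u'\in\SigmaI^+$, we write $u\sim_k u'$ if the words $(u,v)$ with $v\in\SigmaO^{|u|}$ represent the same set of $\equiv_k$-classes as the words $(u',v')$ with $v'\in\SigmaO^{|u'|}$. The relation $\equiv_k$ has finitely many classes, all of them regular, so the same holds for $\sim_k$. By the pumping lemma, there are numbers $\ell_0<\ell_1<\cdots$ such that every $u\in\SigmaI^{\ell_k}$ has a factorization into non-empty words
\begin{equation}\label{eq_pump}
u=xyz\quad\text{with}\quad xy^ez\sim_k u\ \text{ for all } e\ge0.
\end{equation}

The $\infty$-profile of a concatenation is determined by those of its factors. So $\sim_0$ is a congruence, whose classes are described by sets of $\infty$-profiles. Its index is at most doubly-exponential in the size of $\aut$. Hence we can take $\ell_0$ to be doubly-exponential, and we can compute in doubly-exponential time a set $U\subseteq\SigmaI^+$ that contains one shortest word of each $\sim_0$-class. We write $\bar u$ for the representative of $u$ in $U$.

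In the game $\game$, Player~$I$ picks triples $\tau_i\in U^3$. An \emph{answer} to $(x,y,z)$ is a word over $\Sigma$ whose input component is in $xy^*z$. First, Player~$I$ picks $\tau_0$ and $\tau_1$. Then, for $i=0,1,\ldots$, Player~$O$ picks an answer to $\tau_i$ and Player~$I$ picks $\tau_{i+2}$. He wins if the concatenation of her answers is in $L(\aut)$.

\begin{lemma}\label{lem_S}\leavevmode
\begin{enumerate}
\item If Player~$I$ wins $\game$, then he wins $\dg{L}$ for every $f$.
\item If Player~$O$ wins $\game$, then she wins $\dg{L}$ for every unbounded $f$ with $f(0)\ge2\ell_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, the input word is cut into blocks $u_0,u_1,\ldots$. We write $s_i=|u_0\cdots u_{i-1}|$, and $v_i$ is the output at the positions of $u_i$.

1.) Player~$I$ simulates a play of $\game$ that follows his winning strategy. When it picks $\tau_i=(x,y,z)$, he fixes a block $u_i\in xy^*z$ so long that $s_{i+1}\ge f(0)+\cdots+f(s_i-1)$. Then $u_0\cdots u_{i+1}$ provides all the letters he has to play in the rounds before round $s_{i+1}$. After these rounds he knows $v_i$. He enters $(u_i,v_i)$ into $\game$ as the answer to $\tau_i$ and obtains $\tau_{i+2}$. The outcome is the concatenation of the answers, so it is in $L(\aut)$.

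2.) Player~$O$ cuts the input such that $|u_i|=\ell_{k_i}$, where $k_0=0$ and $k_{i+1}$ is the largest $k$ with $2\ell_k\le\lambda_f(s_i)$. The sequence $(k_i)$ is non-decreasing and tends to infinity. In round $s_i$, she knows both $u_i$ and $u_{i+1}$.

She factorizes $u_i=x_iy_iz_i$ according to~\eqref{eq_pump} for $k=k_i$ and enters $\tau_i=(\bar x_i,\bar y_i,\bar z_i)$ into $\game$. So, in round $s_i$, her winning strategy provides an answer $\bar w_i$ to $\tau_i$, with an input component $\bar x_i\bar y_i^{\,e}\bar z_i$. This answer consists of $e+2$ pieces with input components $\bar x_i$, $\bar y_i$, or $\bar z_i$. By the definition of $\sim_0$, each piece can be replaced by an $\equiv_0$-equivalent word with input component $x_i$, $y_i$, or $z_i$, respectively. Let $w_i$ be the result. Its input component is $x_iy_i^ez_i\sim_{k_i}u_i$. Hence there is a $v_i$ with $(u_i,v_i)\equiv_{k_i}w_i$, and she plays this $v_i$.

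Suppose that the outcome is in $L(\aut)$. Then $w_0w_1\cdots\in L(\aut)$ by Lemma~\ref{lem_replace}.1. The pieces of the words $\bar w_i$ have bounded length, as $U$ is finite. So Lemma~\ref{lem_replace}.2, applied to the pieces, yields $\bar w_0\bar w_1\cdots\in L(\aut)$. This is impossible, because her strategy in $\game$ is winning. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm_S}]
We play $\game$ on a finite arena of doubly-exponential size, whose vertices store the pending triples and a position in the first of them. Player~$O$ spells each answer letter by letter and closes it with a fresh letter $\$$. Player~$I$ wins if $\$$ occurs only finitely often, or if erasing $\$$ leaves a word in $L(\aut)$. A priority automaton for this condition is obtained by adding $\$$-loops of priority $0$ to $\aut$ and taking the union with a B\"uchi automaton with two states.

By Corollary~\ref{cor_arena}, $\game$ is determined and its winner is computable, for fixed $h$ in doubly-exponential time. Lemma~\ref{lem_S} now gives all upper bounds, with $\ell=2\ell_0$. Hardness follows from Proposition~\ref{prop_regular}.2, since the dual of a universal parity automaton for $L$ is a non-deterministic one for the complement of $L$. \qed
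\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Undecidability}

We now show that decidability is lost when the two kinds of counters are combined. Both reductions follow the same plan. A play is a sequence of \emph{episodes}, in which the players write numbers in unary. An automaton cannot compare two numbers $a$ and $b$. But it can check that, over infinitely many episodes, the numbers $a$ stay bounded while the numbers $b$ tend to infinity. The following observation lets a player turn strict inequalities into such a gap.

\begin{remark}\label{rem_stretch}
Let $m_0<m_1<\cdots<m_t$ be variables with values in $\nats$. To \emph{stretch at $j$}, for $j<t$, means to increase $m_{j+1},\ldots,m_t$ by one. In an infinite sequence of stretches, let $j$ be the least index that is used infinitely often. Then $m_j$ is eventually constant and $m_{j+1}$ tends to infinity.
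\end{remark}

We describe both games by moves that are finite words, and encode them as follows. The moves are spelled one after the other, each in the component of its owner and followed by an end marker. Before a move, its owner may play a special idle letter for a while. The letters of the player whose turn it is not are ignored, unless stated otherwise. The first player to spell an illegal move loses, and so does a player who never completes a move that is due. In our games these rules are $\omega$-regular.

With this encoding, a strategy in terms of moves can be carried out for every delay function. This is clear for Player~$O$. Player~$I$ idles until he has seen the outputs on which his next move depends.

\subsection{\boldmath\wBS-regular Winning Conditions}

\begin{theorem}\label{thm_BS}
Church's problem is undecidable for winning conditions given by \wBS-automata. The same holds for delay games with any fixed delay function, and for the question of whether Player~$O$ wins for some delay function.
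\end{theorem}

\begin{proof}
Consider a deterministic machine $\mach$ with counters $1,\ldots,r$, which are initially zero. An instruction is either an \emph{increment} of a counter, or a \emph{test}, which branches on whether a counter is zero and decrements it if it is not. Every instruction is followed by another one. We call $\mach$ \emph{bounded} if the sum of its counters is bounded during its run. This is undecidable: given a Minsky machine~\cite{Min67}, count its steps in a new counter and replace halting by a loop that changes no counter.

We construct an \wBS-regular language $L$ such that Player~$O$ wins $\dg{L}$ for every $f$ if $\mach$ is bounded, and Player~$I$ wins $\dg{L}$ for every $f$ otherwise. This proves all claims of the theorem.

\medskip
\noindent\emph{The game.}
The value of a counter is represented by a number of intervals, which are added by Player~$O$ and removed by Player~$I$. An extra counter $0$ serves as a budget. For $c\in\{0,\ldots,r\}$ there are three actions. In $\add(c)$, Player~$O$ names a pair $(x,y)\in\nats^2$, which is \emph{added to $c$}. In $\rem(c)$, Player~$I$ names a pair, which is \emph{removed from $c$}. The action $\zero(c)$ is a claim of Player~$I$ and involves no numbers. We write $\move(c,c')$ for $\rem(c)$ followed by $\add(c')$.

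An episode begins with an \emph{opening}, in which Player~$O$ performs $\add(0)$ as often as she likes, but at least once. Then a \emph{phase} starts, which has two parts.
\begin{enumerate}
\item \emph{Simulation.} The players go through the program of $\mach$, starting with the initial instruction. At an increment of $c$, Player~$I$ chooses between $\move(0,c)$ and $\zero(0)$. The latter ends the simulation. At a test of $c$, he chooses between $\zero(c)$ and $\move(c,0)$, and the program continues with the zero or the non-zero branch, respectively.
\item \emph{Clean-up.} Player~$I$ chooses any number of actions $\move(c,0)$ with $c\ge1$. They are followed by $\zero(1),\ldots,\zero(r)$ and then by $\rem(0)$.
\end{enumerate}
After a phase, Player~$I$ either starts another phase or claims $\zero(0)$. This claim finishes the episode, and the next one begins.

Let $a<b$. A pair $(x,y)$ \emph{covers} the interval $[a,b)$ if $x\le a$ and $y\ge b$. It \emph{avoids} the interval if $y\le a$ or $x\ge b$. We call $[a,b)$ a \emph{witness} of a finished episode if, within this episode,
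\begin{enumerate}
\item[(W1)] some removed pair covers it and all added pairs avoid it, or
\item[(W2)] for some $c$, a pair added to $c$ covers it, $\zero(c)$ is claimed at some later point, and all pairs removed from $c$ in between avoid it.
\end{enumerate}
Player~$O$ wins a play that respects the rules if
\begin{enumerate}
\item[(i)] some episode gets past its opening but is never finished, or
\item[(ii)] there is an $a$ such that, for infinitely many $b$, the interval $[a,b)$ is a witness of some episode.
\end{enumerate}

\noindent\emph{The winning condition is \wBS-regular.}
Everything but (ii) is $\omega$-regular, and the \wBS-regular languages are closed under union. An automaton for (ii) checks the rules and selects infinitely many finished episodes, which is a B\"uchi condition. In each of them it marks some numbers as \emph{small} and some others as \emph{large}. It measures each small number with a $B$-counter and each large number with an $S$-counter. Its finite control verifies (W1) or (W2), reading ``$\le a$'' as ``is marked small'' and ``$\ge b$'' as ``is marked large''. The covering pair ensures that both counters are reset in every selected episode.

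Given an accepting run, let $a$ bound the small numbers. For every $b>a$, the large numbers are at least $b$ in almost all selected episodes, and $[a,b)$ is a witness of these episodes. Conversely, assume (ii). An episode has only finitely many witnesses. So there is an infinite sequence of episodes with witnesses $[a,b_i)$ such that $b_i$ tends to infinity. The automaton accepts by selecting these episodes and marking, in the $i$-th one, the numbers $\le a$ as small and the numbers $\ge b_i$ as large.

\medskip
\noindent\emph{If $\mach$ is unbounded, Player~$I$ wins.}
During an episode he maintains sets $S_c\subseteq\nats$ and numbers $n_c$, initially empty and zero. When $(x,y)$ is added to $c$, he inserts the elements of $[x,y)$ into $S_c$ and increments $n_c$. In $\rem(c)$, he names a maximal interval $[x,y)$ of $S_c$, or the pair $(0,0)$ if $S_c$ is empty. He deletes this interval from $S_c$ and decrements $n_c$. Whenever he has the choice of claiming $\zero(c)$, he does so exactly if $n_c=0$. In the clean-up, he applies $\move(c,0)$ exactly $n_c$ times for each $c\ge1$.

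In every simulation, $(n_1,\ldots,n_r)$ follows the run of $\mach$ while $n_0+\cdots+n_r$ is constant. As $\mach$ is unbounded, the simulation ends. Every phase decreases the sum by one, so the episode is finished once its opening is. Hence (i) fails.

He performs $\rem(c)$ only when $n_c>0$. So $S_c$ always has at most $n_c$ maximal intervals, and it is empty at every claim $\zero(c)$. A witness $[a,b)$ of type (W2) would put $a$ into $S_c$ at such a claim. For type (W1), $a$ would lie in a removed interval, and thus in an added one, which then does not avoid $[a,b)$. So there are no witnesses, and (ii) fails as well.

\medskip
\noindent\emph{If $\mach$ is bounded, Player~$O$ wins.}
Let $K$ be greater than every sum of counter values in the run of $\mach$. Player~$O$ maintains numbers $m_0<\cdots<m_{2K+1}$, which stay fixed during an episode. Let $Z_j=[m_j,m_{j+1})$. The $K+1$ intervals $Z_0,Z_2,\ldots,Z_{2K}$ are called \emph{tokens}, and she adds only tokens, each given by its two ends.

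During an episode she maintains sets $T_c$ of tokens, initially empty. In $\add(c)$, she names a token outside $T_c$ and inserts it. If $T_c$ already contains all tokens, she names any token. In $\rem(c)$, she deletes from $T_c$ all tokens that the removed pair does not avoid. In the opening, she performs $\add(0)$ exactly $K$ times.

We claim that some $Z_j$ is a witness if the episode is finished. Assume the opposite. This has two consequences.
\begin{enumerate}
\item[(A)] Every $\rem(c)$ deletes at most one token. Indeed, a pair that avoids neither of two tokens $Z_i$ and $Z_j$ with $i<j$ covers $Z_{i+1}$. All tokens avoid $Z_{i+1}$, so it would be a witness of type (W1).
\item[(B)] At every claim $\zero(c)$, the set $T_c$ is empty. Indeed, a token in $T_c$ would be a witness of type (W2).
\end{enumerate}
Consider a phase that starts with $|T_0|\ge K$ and $T_1=\cdots=T_r=\emptyset$, as the first one does. Let $t=|T_0|+\cdots+|T_r|$. By (A), a $\move(c,c')$ does not decrease $t$, unless $T_{c'}$ contains all $K+1$ tokens. So no $\move$ decreases $\min\{t,K+1\}$.

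Suppose that $t=K$ at the end of the simulation. Then $t=K$ before and after each $\move$ of the simulation. So each of them inserts a new token, and therefore deletes exactly one. Together with (B), this shows that $(|T_1|,\ldots,|T_r|)$ follows the run of $\mach$. By the choice of $K$, the set $T_0$ is then non-empty at the claim $\zero(0)$ that ends the simulation. This contradicts (B).

Hence $t\ge K+1$ from the end of the simulation until the final $\rem(0)$ of the phase. By (A) and (B), the phase ends with $|T_0|\ge K$ and $T_1=\cdots=T_r=\emptyset$. By induction, all phases do. But then the claim $\zero(0)$ that finishes the episode contradicts (B). This proves our claim.

After every finished episode, Player~$O$ picks a witness $Z_j$ and stretches at $j$. If some episode is never finished, she wins by (i). Otherwise, (ii) holds by Remark~\ref{rem_stretch}. \qed
\end{proof}

\subsection{Deterministic Winning Conditions}

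In the previous proof, non-determinism lets the automaton inspect a place that Player~$I$ cannot foresee. Lookahead lets Player~$O$ do the same, and so we obtain undecidability for a deterministic model.

A \emph{min-automaton} is a deterministic finite automaton whose transitions carry sequences of counter operations $c:=c+1$, $c:=0$, and $c:=\min\{c',c''\}$. Its acceptance condition is a Boolean combination of conditions ``$\liminf c<\infty$''. These automata have the same expressive power as WMSO$+$R~\cite{BT09}.

\begin{theorem}\label{thm_min}
The following problem is undecidable: given a min-automaton $\aut$, does Player~$O$ win $\dg{L(\aut)}$ for some $f$?
\end{theorem}

\begin{proof}
Let $\Theta$ be a finite set of tiles, let $R\subseteq(\Theta^+\#)^+$ be a regular language, and let $V\subseteq\Theta\times\Theta$. We view a word in $R$ as a sequence of rows. It is a \emph{tiling} if all rows have the same length and all pairs of vertically adjacent tiles are in $V$. The existence of a tiling is undecidable, by the usual encoding of halting computations~\cite{GR97}. We construct a game that Player~$O$ wins for some $f$ exactly if there is no tiling.

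\medskip
\noindent\emph{The game.}
During a play, numbers are \emph{sent} on four channels. An episode begins with a move of Player~$I$ called a \emph{picture}. This is a word from $R$ with a number inserted after each tile. In her own component, Player~$O$ may mark positions of the picture. She \emph{challenges} it if she marks exactly two tiles, which are in consecutive rows, and of which both or neither are first in their row. Otherwise she \emph{passes}. In that case, the length of the picture is sent on channel~4 and the episode ends.

After a challenge, Player~$I$ has to say whether the two tiles are in the same column. He loses if neither reply is allowed.
\begin{itemize}
\item The reply \emph{different} is allowed if the tiles are not first in their rows. He then puts the two numbers that directly precede the tiles into an order $(a,b)$ of his choice. The number $a$ is sent on channel~1 and $b$ on channel~2.
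\item The reply \emph{same} is allowed if the pair of tiles is in $V$, and both or neither are last in their row. Player~$O$ then puts the two numbers that directly follow the tiles into an order $(a,b)$ of her choice. The number $a$ is sent on channel~3 and $b$ on channel~4.
\end{itemize}
This ends the episode. Let $r_j$ be the statement that some number is sent infinitely often on channel $j$. Player~$I$ wins a play with infinitely many episodes exactly if
\begin{equation}\label{eq_min}
\neg r_2\wedge\bigl(r_4\vee(r_1\wedge\neg r_3)\bigr).
\end{equation}

A min-automaton can copy counters. So it can store the current position, the length of the current picture, the last number read, and the numbers next to the marked tiles. In every step, it assigns to a counter $c_j$ the number sent on channel $j$, or the current position if none is sent. Then $r_j$ is equivalent to $\liminf c_j<\infty$. The rules of the game are $\omega$-regular, so they can be checked by a min-automaton as well. Hence the winning condition is recognized by a min-automaton.

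\medskip
\noindent\emph{If there is a tiling, Player~$I$ wins for every $f$.}
He fixes a tiling, with columns $0,\ldots,t$, and maintains numbers $m_0<\cdots<m_t$. His picture is always this tiling, with $m_i$ after each tile of column $i$. He answers challenges truthfully, which is always allowed. If he replies \emph{different}, the preceding numbers are $m_i$ and $m_j$ for some $i<j$. He chooses the order $(m_i,m_j)$ and afterwards stretches at $i$.

Each $m_j$ grows after it has been sent on channel~2, so $r_2$ fails. If he replies \emph{different} only finitely often, then the picture is eventually constant, and $r_4$ holds. Otherwise, $r_1$ holds by Remark~\ref{rem_stretch}. Moreover, $r_3$ implies $r_4$, because the two numbers sent after the reply \emph{same} are equal. So~\eqref{eq_min} is satisfied.

\medskip
\noindent\emph{If there is no tiling, Player~$O$ wins for every unbounded $f$.}
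She maintains a function $g\colon\nats\to\nats$, initially the identity, whose values only grow. Two numbers $a\le b$ are \emph{close} if $b\le g(a)$. If she cannot see the end of a picture when she reaches its first position, she passes. The lengths of these pictures tend to infinity, if there are infinitely many of them.

Otherwise she knows the whole picture. As it is not a tiling, there are two consecutive rows and a column $i$, present in both, for whose two tiles the reply \emph{same} is not allowed. Let $j\le i$ be the least column such that $j=i$ or the two numbers after the tiles in column $j$ of these rows are not close. She marks these two tiles.

If Player~$I$ replies \emph{different}, then the two preceding numbers are close, by the minimality of $j$. So $b\le g(a)$, whichever order $(a,b)$ he chooses. If he replies \emph{same}, then $j<i$. So she can choose an order $(a,b)$ with $b>g(a)$. Afterwards, she increases $g(a)$ by one.

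Each time a fixed number $b$ is sent on channel~4 after a challenge, a value $g(a)<b$ with $a<b$ is increased. This can happen only finitely often. Passing also sends each number only finitely often, so $r_4$ fails. If $r_3$ holds, then~\eqref{eq_min} is therefore violated. If $r_3$ fails, then every value $g(a)$ is increased only finitely often. A number that is sent infinitely often on channel~1 is then accompanied by bounded numbers on channel~2. So $r_1$ implies $r_2$, and~\eqref{eq_min} is violated again. \qed
\end{proof}

Each statement $r_j$ is \wB-regular: an automaton guesses infinitely many of the numbers that are going to be sent on channel $j$ and measures them. Thus delay games are also undecidable for Boolean combinations of \wB-regular conditions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

Figure~\ref{fig_results} summarizes our results. The good behavior of \prompt{} in delay games is shared by all \wB-regular conditions, and a fixed number of counters does not raise the complexity above that of non-deterministic $\omega$-regular conditions. For \wS-regular conditions, constant lookahead is lost but decidability remains. For \wBS-regular conditions, even the delay-free problem is undecidable.

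\begin{figure}[h]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
Winning condition & Delay games & Sufficient lookahead\\
\toprule
\wB-regular & decidable & constant\\
\wB-regular, uniform bound & decidable & constant\\
\wS-regular & decidable & unbounded, of any growth rate\\
\wBS-regular & undecidable, even without delay & \\
WMSO$+$R & undecidable & \\
\end{tabular}
\caption{Delay games with boundedness conditions.}
\label{fig_results}
\end{figure}

We leave two questions open. Our complexity bounds are tight only for a fixed number of counters and, in the \wS-regular case, only if the complement is given. What is the exact complexity without these restrictions? Also, the proof of Theorem~\ref{thm_min} depends on unbounded lookahead. Is Church's problem decidable for Boolean combinations of \wB-regular conditions?

\begin{thebibliography}{99}

\bibitem{Boj14}
Boja\'nczyk, M.: Weak MSO+U with path quantifiers over infinite trees. In: ICALP 2014. arXiv:1404.7278

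\bibitem{Boj15}
Boja\'nczyk, M.: Star height via games. In: LICS 2015. arXiv:1708.03603

\bibitem{BC17}
Boja\'nczyk, M., Colcombet, T.: Boundedness in languages of infinite words. LMCS 13(4:3) (2017). Conference version in LICS 2006

\bibitem{BPT16}
Boja\'nczyk, M., Parys, P., Toru\'nczyk, S.: The MSO+U theory of $(\nats,<)$ is undecidable. In: STACS 2016. arXiv:1502.04578

\bibitem{BT09}
Boja\'nczyk, M., Toru\'nczyk, S.: Deterministic automata and extensions of weak MSO. In: FSTTCS 2009. LIPIcs, vol.~4, pp. 73--84 (2009)

\bibitem{BL69}
B\"uchi, J.R., Landweber, L.H.: Solving sequential conditions by finite-state strategies. Trans. Amer. Math. Soc. 138, 295--311 (1969)

\bibitem{CF13}
Chatterjee, K., Fijalkow, N.: Infinite-state games with finitary conditions. In: CSL 2013. arXiv:1301.2661

\bibitem{CFtalk}
Chatterjee, K., Fijalkow, N.: Boundedness pushdown games. Slides of a talk, \texttt{www.cs.ox.ac.uk/people/nathanael.fijalkow/Talk/SR\_Pushdown}

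\bibitem{Col09}
Colcombet, T.: The theory of stabilisation monoids and regular cost functions. In: ICALP 2009

\bibitem{CF16}
Colcombet, T., Fijalkow, N.: The bridge between regular cost functions and omega-regular languages. In: ICALP 2016

\bibitem{GR97}
Giammarresi, D., Restivo, A.: Two-dimensional languages. In: Handbook of Formal Languages, vol.~3. Springer (1997)

\bibitem{GTW02}
Gr\"adel, E., Thomas, W., Wilke, T. (eds.): Automata, Logics, and Infinite Games. LNCS, vol. 2500. Springer (2002)

\bibitem{HKT12}
Holtmann, M., Kaiser, \L., Thomas, W.: Degrees of lookahead in regular infinite games. LMCS 8(3) (2012)

\bibitem{HL72}
Hosch, F.A., Landweber, L.H.: Finite delay solutions for sequential conditions. In: ICALP 1972, pp. 45--60

\bibitem{Kir05}
Kirsten, D.: Distance desert automata and the star height problem. RAIRO Theor. Inf. Appl. 39(3), 455--509 (2005)

\bibitem{KZ16a}
Klein, F., Zimmermann, M.: How much lookahead is needed to win infinite games? LMCS 12(3) (2016)

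\bibitem{KZ16b}
Klein, F., Zimmermann, M.: Prompt delay. In: FSTTCS 2016. arXiv:1602.05045

\bibitem{KPV09}
Kupferman, O., Piterman, N., Vardi, M.Y.: From liveness to promptness. Form. Methods Syst. Des. 34(2), 83--103 (2009)

\bibitem{May03}
Mayr, R.: Undecidable problems in unreliable computations. Theor. Comput. Sci. 297, 337--354 (2003)

\bibitem{Min67}
Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\bibitem{NSV04}
Neven, F., Schwentick, T., Vianu, V.: Finite state machines for strings over infinite alphabets. ACM Trans. Comput. Log. 5(3), 403--435 (2004)

\bibitem{Pit07}
Piterman, N.: From nondeterministic B\"uchi and Streett automata to deterministic parity automata. LMCS 3(3) (2007)

\bibitem{Sim90}
Simon, I.: Factorization forests of finite height. Theor. Comput. Sci. 72(1), 65--94 (1990)

\bibitem{Zim15}
Zimmermann, M.: Unbounded lookahead in WMSO+U games. arXiv:1509.07495 (2015)

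\bibitem{Zim16}
Zimmermann, M.: Delay games with WMSO+U winning conditions. RAIRO Theor. Inf. Appl. 50(2) (2016). arXiv:1412.3978

\bibitem{Zim17}
Zimmermann, M.: Games with costs and delays. In: LICS 2017. arXiv:1701.02168

\end{thebibliography}

\end{document}
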